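\documentclass{article}
\usepackage{fullpage,amsfonts,amsmath,hyperref,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\medskip\goodbreak\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\title{Separatrix splitting at a Hamiltonian $0^2i\omega$ bifurcation\\ without complex matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generic Hamiltonian $0^2i\omega$ bifurcation creates a saddle-centre whose separatrices miss each other by an exponentially small distance. Gelfreich and Lerman stated a complete asymptotic expansion for this splitting and sketched a proof by complex matching. We give a short and complete proof of their theorem, including the expression of all coefficients through Stokes constants. A blow-up of the energy level reduces the problem to an equation with constant linear part. One contraction argument solves this equation at the bifurcation and after it, and the solutions are smooth in the square of the hyperbolic eigenvalue up to zero. The expansion then follows from Taylor's formula.
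\end{abstract}

\section{Set up of the problem}

Near a degenerate equilibrium, an analytic Hamiltonian system may agree with an integrable one to every order and still have different dynamics. The splitting of a small separatrix loop is a basic example. No finite order of the normal form detects it, and it has to be computed from the behaviour of solutions in complex time.

Consider a real-analytic family of Hamiltonians $H_\mu(\bm x)$, where $\bm x=(x_1,y_1,x_2,y_2)$, with the symplectic form $\Omega=dx_1\wedge dy_1+dx_2\wedge dy_2$ and the equations of motion
\begin{equation}\label{Eq:ham}
\dot{\bm x}=\mathrm J\nabla H_\mu(\bm x).
\end{equation}
Let the origin be an equilibrium of $H_0$ with eigenvalues $\pm i\omega_0$ and a non-semisimple double zero. As in \cite{GL}, we take a generic unfolding and write its terms of order at most three in normal form:
\begin{equation}\label{Eq:H}
H_\mu=\frac{y_1^2}2+\omega_0I-a\mu x_1+\frac b3x_1^3+cx_1I+O(|\bm x|^4+|\mu||\bm x|^2+\mu^2),
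\qquad I=\frac{x_2^2+y_2^2}2,
\end{equation}
where $\omega_0,a,b>0$. For small $\mu>0$ there is a saddle-centre $\bm p_\mu$ with eigenvalues $\pm\lambda_\mu$, $\pm i\omega_\mu$, and $\lambda_\mu$ has the order $\mu^{1/4}$. If the remainder in (\ref{Eq:H}) is dropped, the plane $I=0$ contains a homoclinic loop. In the full system this loop is replaced by a stable and an unstable separatrix, which need not coincide.

Gelfreich and Lerman \cite{GL} found the asymptotic expansion of the splitting. Their argument, which they present as a sketch, follows Lazutkin's method of complex matching \cite{Lazutkin,G99}. Homoclinic orbits with several loops near the same bifurcation were studied by J\'ez\'equel, Bernard and Lombardi \cite{JBL}.

The closest complete proofs known to us concern the zero-Hopf bifurcation in $\mathbb R^3$. For that problem Baldom\'a, Castej\'on and Seara \cite{BCS} obtained the leading term of the splitting by matching. Recently Kristiansen \cite{Kri} used blow-up and geometric singular perturbation theory to obtain a formula with smooth dependence on the small parameter. A related line of work treats the confluence of singular points of complex differential equations. Glutsyuk \cite{Glu}, Rousseau and Teyssier \cite{RT} and Klime\v s \cite{Kli} showed that invariant curves of an unfolded saddle-node converge to the sectorial centre manifolds of the limit system. We will reduce the Hamiltonian problem to an equation of the type studied in \cite{Kli}. No result of these papers is assumed in the proof.

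\section{Measuring the separatrix splitting}

Moser's theorem \cite{Moser} states that near a saddle-centre of an analytic system with two degrees of freedom there are analytic canonical coordinates in which the Hamiltonian is a function of $E_h=\tilde x_1\tilde y_1$ and $E_e=(\tilde x_2^2+\tilde y_2^2)/2$. The {\em elliptic energy} $E_e$ is a local integral which does not depend on the choice of these coordinates. It vanishes, together with its differential, on the local separatrices.

Following \cite{GL}, we measure the splitting by the value $E_e^1$ which $E_e$ takes on the unstable separatrix when it comes back to $\bm p_\mu$ after one round along the loop. In Section~\ref{Se:energy} we check that the separatrix does come back to the domain of $E_e$.

\begin{theorem}[Main theorem of \cite{GL}]\label{Th:main}
There are real constants $a_n$ such that for every $N\ge2$
\begin{equation}\label{Eq:main}
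E_e^1=e^{-2\pi\omega_\mu/\lambda_\mu}\Bigl(a_0+\sum_{2\le n<N}a_n\lambda_\mu^{2n}+O(\lambda_\mu^{2N})\Bigr)
\qquad\mbox{as }\mu\to+0.
\end{equation}
They are given by
\begin{equation}\label{Eq:an}
a_n=\frac12\sum_{k=0}^nb_k\bar b_{n-k},
\end{equation}
where $b_n$ are the Stokes constants\/ {\rm(\ref{Eq:bn})}. In particular $a_0=|b_0|^2/2$, where $b_0$ is the Stokes constant of $H_0$.
\end{theorem}

The proof rests on two observations. First, the loop is close to a nodal cubic, and a nodal cubic is parametrised by the slope of a line through its node. With this slope as the independent variable, the two slow directions disappear from the equations (Section~\ref{Se:reduction}). Second, the resulting equations depend smoothly on $\lambda_\mu^2\ge0$, and the derivatives with respect to this parameter grow only polynomially in complex time. The separatrices inherit this property (Section~\ref{Se:sep}), so there are no separate inner and outer approximations to be matched.

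From \cite{Lazutkin,GL} we keep the idea of evaluating an almost constant symplectic product near the complex singularity (Section~\ref{Se:var}). Section~\ref{Se:energy} relates this product to $E_e^1$, Section~\ref{Se:asymp} proves that it has an asymptotic expansion, and Section~\ref{Se:stokes} identifies the coefficients.

Throughout the paper
$$
\varepsilon=\lambda_\mu,\qquad \nu=\varepsilon^2,\qquad\omega=\omega_\mu,\qquad\gamma=\tfrac45\omega_0 .
$$
Vectors carry the maximum norm, and $C$, $C_n$ denote constants independent of $\nu$.

\section{Equations on the energy level\label{Se:reduction}}

\subsection{Choice of the parameter}

\begin{lemma}\label{Le:prep}
The quantities $\mu$, $\bm p_\mu$ and $\omega$ are analytic functions of $\nu$ at $\nu=0$, and both $\mu$ and $H_\mu(\bm p_\mu)$ are $O(\nu^2)$. A real affine canonical change, analytic in $\nu$ and equal to the identity at $\nu=0$, introduces coordinates $x,y\in\mathbb R$, $z\in\mathbb R^2$ in which
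\begin{equation}\label{Eq:prep}
H:=H_\mu-H_\mu(\bm p_\mu)=\tfrac12(y^2-\nu x^2)+\tfrac12\omega\,z\cdot z+P(x,y,z,\nu),
\end{equation}
where $P$ starts with terms cubic in $(x,y,z)$.
\end{lemma}

\begin{proof}
By the implicit function theorem the equilibria form an analytic curve parametrised by $x_1$. On this curve $\mu=\frac bax_1^2+O(x_1^3)$ and $y_1,x_2,y_2=O(x_1^3)$. The matrix $\mathcal L$ of the linearised field has the characteristic polynomial $(\lambda^2-\nu)(\lambda^2+\omega^2)$. Its two roots in $\lambda^2$ are simple, hence analytic in $x_1$, and $\det\mathcal L=-\nu\omega^2$ gives $\nu=-2bx_1+O(x_1^2)$. So $\nu$ can replace $x_1$, which proves the first claim.

The planes $\ker(\mathcal L^2-\nu)$ and $\ker(\mathcal L^2+\omega^2)$ are analytic in $\nu$ and symplectically orthogonal. Choose in them analytic vectors $\bm e_1,\bm e_2$, equal to $\partial_{y_1},\partial_{y_2}$ at $\nu=0$ and scaled so that $\Omega(\mathcal L\bm e_1,\bm e_1)=1$ and $\Omega(\mathcal L\bm e_2,\bm e_2)=\omega$. The basis $\mathcal L\bm e_1,\bm e_1,\omega^{-1}\mathcal L\bm e_2,\bm e_2$ gives (\ref{Eq:prep}).
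\end{proof}

\subsection{Blow-up}

For vectors in $\mathbb C^2$ let $J(z_1,z_2)=(z_2,-z_1)$ and $u\wedge\tilde u=u_1\tilde u_2-u_2\tilde u_1$. We substitute
\begin{equation}\label{Eq:blow}
x=qg,\qquad y=-2\zeta qg,\qquad z=q^2w,\qquad\mbox{where}\quad q=\zeta^2-\nu/4 .
\end{equation}
In this section $O(q^j)$ stands for the product of $q^j$ and a holomorphic function.

\begin{lemma}\label{Le:red}
There are real-analytic germs $g,\rho,f$ of the variables $(\zeta,\nu,w)$ at the origin such that, for $q\ne0$, the formulae\/ {\rm(\ref{Eq:blow})} parametrise a part of the level $H=0$ on which
\begin{equation}\label{Eq:red}
\dot\zeta=-\rho q,\qquad \dot z=\rho\,(\omega Jz+q^2f).
\end{equation}
Moreover, $g(0)=-6/b$, $\partial_wg=O(q)$, $\rho=1+O(q)$ and $f(0,0,w)=0$. The matrix $A=\partial_wf$ is $O(q)$ and has zero trace.
\end{lemma}

\begin{proof}
Let $P_3$ be the cubic part of $P$ and $p=P_3(1,-2\zeta,0,\nu)$, so that $p=b/3$ at the origin. Then
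$$
H=q^3\bigl(2g^2+pg^3+O(q)\bigr).
$$
The implicit function theorem gives a unique root $g(\zeta,\nu,w)$ near $-6/b$. It equals $-2/p$ on the smooth hypersurface $q=0$, so $g=-2/p+O(q)$. Since $\zeta=-y/(2x)$, Euler's identity for $P_3$ gives
$$
\dot\zeta=\frac{x\partial_xH+y\partial_yH}{2x^2}=\frac{q^3\bigl(4g^2+3pg^3+O(q)\bigr)}{2q^2g^2}=-q\bigl(1+O(q)\bigr).
$$
This defines $\rho$. The equation $\dot z=\omega Jz+J\partial_zP$ takes the form (\ref{Eq:red}) with
$$
f=4p^{-2}J\partial_zP_3(1,-2\zeta,0,\nu)+O(q).
$$
The first term does not depend on $w$. It vanishes at $\nu=0$, where $P_3=\frac b3x^3+\frac c2x\,z\cdot z$. Finally, $dx\wedge dy=0$ on each section $\zeta=\mathrm{const}$, so $\Omega$ restricts to $dz_1\wedge dz_2$ there. The Poincar\'e maps between the sections preserve this form, hence $\mathop{\rm tr}A=0$.
\end{proof}

We introduce a new time by $ds=\rho\,dt$ and denote $d/ds$ by a prime. The equation $\zeta'=-q$ has the solution
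\begin{equation}\label{Eq:zeta}
\zeta(s,\nu)=\frac\varepsilon2\coth\frac{\varepsilon s}2,\qquad q=\frac{\varepsilon^2}{4\sinh^2(\varepsilon s/2)} .
\end{equation}
It is meromorphic in $(s,\nu)$, and $\zeta(s,0)=1/s$. What remains is the equation for $z$ and its variational equation:
\begin{equation}\label{Eq:z}
z'=\omega Jz+q^2f(\zeta,\nu,z/q^2),\qquad\qquad \eta'=(\omega J+A)\eta .
\end{equation}
Let $\Psi(s,z)$ be the point of the energy level with the coordinates $\zeta(s,\nu)$ and $z$. The Hamiltonian field spans the kernel of $\Omega$ on the level, so
\begin{equation}\label{Eq:form}
\Omega\bigl(\partial_z\Psi\,u+\alpha\,\mathrm J\nabla H,\ \partial_z\Psi\,\tilde u+\tilde\alpha\,\mathrm J\nabla H\bigr)=u\wedge\tilde u .
\end{equation}

Both equations (\ref{Eq:z}) can be treated at once. The vectors $v=(1,i)$ and $\bar v$ satisfy $Jv=iv$ and $v\wedge\bar v=-2i$. Write $w=w_1v+w_2\bar v$, and let $A_{jk}$ be the entries of $A$ in this basis. The functions $z=q^2w$ and $\eta=e^{i\omega s+\chi}(v+m\bar v)$ solve (\ref{Eq:z}) if and only if
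\begin{align}
w'&=(\omega J+4\zeta)w+f,\label{Eq:w}\\
m'&=-2i\omega m+A_{21}+(A_{22}-A_{11})m-A_{12}m^2,\label{Eq:m}\\
\chi'&=A_{11}+A_{12}m.\label{Eq:chi}
\end{align}
In terms of $U=(w_1,w_2,m)$, equations (\ref{Eq:w}) and (\ref{Eq:m}) read
\begin{equation}\label{Eq:U}
U'=\Lambda U+F(\zeta,\nu,U),\qquad\Lambda=i\omega_0\mathop{\rm diag}(1,-1,-2),\qquad F(0,0,U)=0.
\end{equation}
We fix $r\in(0,\frac12]$ such that all these germs are holomorphic for $|U|\le r$ and small $\zeta,\nu$. In this region
\begin{equation}\label{Eq:F}
|F|+|\partial_UF|\le C(|\zeta|+|\nu|).
\end{equation}

\section{Separatrix solutions in complex time\label{Se:sep}}

The poles of $\zeta(\cdot,\nu)$ form the set $Z_\nu=\frac{2\pi i}\varepsilon\mathbb Z$, with $Z_0=\{0\}$. Let $K$ be the closed cone $|\arg s|\le\pi/6$. For $R\ge2$ put
$$
\mathcal D_\nu^-=\{\,s:\mathop{\rm dist}(s,Z_\nu+K)>R\,\},\qquad\mathcal D_\nu^+=-\mathcal D_\nu^- .
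$$
The domain $\mathcal D^-_\nu$ contains the half-plane $\Re s<-R$, and together with a point $s$ it contains $s-K$. In particular it is simply connected. The set of pairs $(s,\nu)$ with $s\in\mathcal D_\nu^-$ is open in $\mathbb C\times[0,\infty)$.

The next lemma is the main step. Bounded solutions of this kind are known from \cite{Kli}, and what we need in addition is the bound on their derivatives. The use of growing weights for this purpose is borrowed from centre manifold theory \cite{VG}.

\begin{lemma}\label{Le:sep}
If $R$ is large and $\nu_0$ is small, then for $0\le\nu<\nu_0$ equation\/ {\rm(\ref{Eq:U})} has solutions $U^\pm(s,\nu)$, holomorphic in $s\in\mathcal D_\nu^\pm$ and $C^\infty$ in $\nu$ up to $\nu=0$, such that
\begin{equation}\label{Eq:smooth}
|U^\pm|\le r/2,\qquad|\partial_\nu^nU^\pm|\le C_n|s|^{3n}.
\end{equation}
They satisfy $w^\pm(\bar s)=\overline{w^\pm(s)}$, and for $\nu>0$ they have the period $2\pi i/\varepsilon$.
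\end{lemma}

\begin{proof}
We first show that on $\mathcal D_\nu^\pm$
\begin{equation}\label{Eq:zetabound}
|\zeta|\le C(R^{-1}+\varepsilon),\qquad|\partial_\nu^n\zeta|\le C_n|s|^{3n},
\end{equation}
with $C$ independent of $R$. By Cauchy's inequalities it is enough to prove the first bound for $\zeta(s,\tilde\nu)$, where $\tilde\nu$ is complex and $|\tilde\nu-\nu|\le|s|^{-3}$. If $\varepsilon|s|\le1$, then $|\tilde\nu s^2|\le2$, so $|\zeta|\le C/|s|$. If $\varepsilon|s|>1$, the root $\tilde\varepsilon$ of $\tilde\nu$ with $\Re\tilde\varepsilon\ge0$ satisfies $|\tilde\varepsilon-\varepsilon|\le|\tilde\nu-\nu|/\varepsilon\le\varepsilon/|s|$. Then $\mathop{\rm dist}(\tilde\varepsilon s,2\pi i\mathbb Z)\ge(R-1)\varepsilon$, and the bound follows from $|\coth\frac u2|\le C+C/\mathop{\rm dist}(u,2\pi i\mathbb Z)$.

By (\ref{Eq:F}) and (\ref{Eq:zetabound}) we can fix $R$ and $\nu_0$ so that for $s\in\mathcal D^\pm_\nu$ and $|U|\le r$
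\begin{equation}\label{Eq:small}
|F|\le\omega_0r/4,\qquad|\partial_UF|\le\omega_0/10,\qquad|\omega-\omega_0|\le\omega_0/10 .
\end{equation}
We construct $U^-$. For $U^+$ one replaces $K$ by $-K$. For each eigenvalue $\Lambda_j$ of $\Lambda$ take the unit vector $e_j\in\partial K$ with $\Re(\Lambda_je_j)\le-\omega_0/2$, and set
$$
(\mathcal Gu)_j(s)=\int_0^\infty e^{\Lambda_je_jl}\,u_j(s-e_jl)\,e_j\,dl .
$$
Then $(\mathcal Gu)'=\Lambda\mathcal Gu+u$, and $\|\mathcal G\|\le2/\omega_0$ on bounded holomorphic functions in $\mathcal D_\nu^-$. So $U\mapsto\mathcal GF(\zeta,\nu,U)$ is a contraction of the ball of radius $r/2$. Its iterates $U_{(k)}$, starting from zero, converge to a solution $U^-$ uniformly in $(s,\nu)$. Every iterate has the stated symmetry and period.

For $n\ge1$ let $\|u\|_n=\sup_{s,\nu}|u|\,(12n/\omega_0+|s|)^{-3n}$. A shift of $s$ by a distance $l$ changes the weight by a factor of at most $e^{\omega_0l/4}$, so $\|\mathcal G\|_n\le4/\omega_0$ for every $n$. Suppose that the norms $\|\partial_\nu^jU_{(k)}\|_j$ with $1\le j<n$ are bounded uniformly in $k$. By the chain rule and (\ref{Eq:zetabound}),
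$$
\partial_\nu^n\bigl[F(\zeta,\nu,U_{(k)})\bigr]=\partial_UF\;\partial_\nu^nU_{(k)}+O(|s|^{3n})
$$
uniformly in $k$. Therefore $\|\partial_\nu^nU_{(k+1)}\|_n\le\frac25\|\partial_\nu^nU_{(k)}\|_n+C_n$, and these norms are bounded too. By the Arzel\`a--Ascoli theorem all derivatives of the iterates converge locally uniformly, which proves (\ref{Eq:smooth}).
\end{proof}

Let $\nu>0$ and $s_*=-i\pi/\varepsilon$, and put $z^\pm=q^2w^\pm$. The symmetry and the periodicity make $w^\pm$ real on the half-lines $s=s_*+l$, $\pm l\ge0$. On these half-lines
\begin{equation}\label{Eq:line}
\zeta=\frac\varepsilon2\tanh\frac{\varepsilon l}2,\qquad q=-\frac{\varepsilon^2}{4\cosh^2(\varepsilon l/2)},\qquad
x=\frac{3\varepsilon^2\,(1+O(\varepsilon))}{2b\cosh^2(\varepsilon l/2)} .
\end{equation}
Thus $\Psi(s,z^\pm(s))$ are real trajectories which follow the loop and tend to $\bm p_\mu$ as $l\to\pm\infty$. They are the two separatrices we have to compare.

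\begin{lemma}\label{Le:dich}
Let $u'=(\Lambda+M(s))u$ on a vertical segment, where $\Lambda$ is diagonal with imaginary entries of modulus at least $\omega_0$, and $|M|\le\omega_0/10$. If $|u|\le1$ at both ends, then $|u(s)|\le2e^{-\gamma d(s)}$, where $d(s)$ is the distance to the nearer end.
\end{lemma}

\begin{proof}
Let $Q=\max e^{\gamma d}|u|$. Apply variation of constants to each component, starting at the end from which $|e^{\Lambda_js}|$ decreases. As $d$ is 1-Lipschitz, we get $Q\le1+\frac{\omega_0/10}{\omega_0-\gamma}Q=1+\frac12Q$.
\end{proof}

From now on $\sigma=-\Im s$. Fix any $L>0$, and then a large $\sigma_0$. The rectangle $|\Re s|\le L$, $\sigma_0\le\sigma\le2\pi/\varepsilon-\sigma_0$ lies in both domains $\mathcal D_\nu^\pm$. By (\ref{Eq:small}), Lemma~\ref{Le:dich} applies there to $U^+-U^-$. Hence
\begin{equation}\label{Eq:diff}
|U^+-U^-|\le Ce^{-\gamma\sigma}\qquad\mbox{in}\quad\Pi=\{\,|\Re s|\le L,\ \sigma_0\le\sigma\le\pi/\varepsilon\,\}.
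\end{equation}
The exponent $\gamma$ is not sharp, but no better bound will be needed.

\section{Variational equation\label{Se:var}}

Put $\eta=e^{i\omega s+\chi}(v+m^-\bar v)$, where $\chi$ solves (\ref{Eq:chi}) along $U^-$ and equals $-\frac12\log(1-|m^-|^2)$ at $s=-2R$. Then
\begin{equation}\label{Eq:wronsk}
\eta\wedge\bar\eta=-2i\,e^{2\omega\sigma}\,e^{2\Re\chi}(1-|m^-|^2).
\end{equation}
On a horizontal line where $\zeta$ and $w^-$ are real, $\bar\eta$ is also a solution. Since $\mathop{\rm tr}A=0$, the product (\ref{Eq:wronsk}) is constant on such a line. In particular,
\begin{equation}\label{Eq:norm0}
\eta\wedge\bar\eta=-2i\qquad\mbox{for real }s<-R.
\end{equation}

Let $\nu>0$. The functions $m^\pm$ are bounded and periodic, so they are holomorphic in $e^{\mp\varepsilon s}$ at zero, and their derivatives tend to zero as $\Re s\to\pm\infty$. As $A=O(q)\to0$, equation (\ref{Eq:m}) shows that $m^\pm\to0$. Also $\chi(s+s_*)-\chi(s)\to0$ as $s\to-\infty$ by (\ref{Eq:chi}). Comparing (\ref{Eq:wronsk}) on the two lines at $-\infty$, we find that
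\begin{equation}\label{Eq:norm1}
\eta_*=e^{-\pi\omega/\varepsilon}\eta\qquad\mbox{satisfies}\qquad\eta_*\wedge\bar\eta_*=-2i\quad\mbox{on the line }\Im s=\Im s_* .
\end{equation}
This is the source of the exponential factor in (\ref{Eq:main}).

Now define
$$
\Delta=z^+-z^-,\qquad\Theta(s,\nu)=\Delta\wedge\eta,\qquad B(\nu)=\Theta(s_*,\nu).
$$
By (\ref{Eq:z}), $\Delta$ solves the variational equation along $z^-$ with an error $O(|w^+-w^-|^2)$. Hence
\begin{equation}\label{Eq:dTheta}
|\Theta'|\le C|U^+-U^-|^2|\eta| .
\end{equation}
To estimate $\chi$ in $\Pi$, integrate (\ref{Eq:chi}) from $-2R$, first vertically and then horizontally. As $|q|\le C|s|^{-2}$ for $|\Im s|\le\pi/\varepsilon$, the function $\chi$ is bounded. By (\ref{Eq:smooth}) and (\ref{Eq:zetabound}) its derivatives in $\nu$ grow at most polynomially. In particular $|\eta|\le Ce^{\omega\sigma}$. Since $2\gamma-\omega\ge\omega_0/2$, it follows from (\ref{Eq:diff}) and (\ref{Eq:dTheta}) that $|\Theta'|\le Ce^{-\omega_0\sigma/2}$. We conclude that in $\Pi$
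\begin{equation}\label{Eq:Theta}
|\Theta(s,\nu)-B(\nu)|\le Ce^{-\omega_0\sigma/2}\quad(\nu>0),\qquad
|\partial_\nu^n\Theta(s,\nu)|\le C_ne^{2\omega_0\sigma}\quad(\nu\ge0).
\end{equation}

\section{Elliptic energy\label{Se:energy}}

We need a lower bound for the size of the domain of $E_e$. In \cite{GL} this is referred to a refinement of \cite{Gio}. We give a direct proof by the classical majorant method. As in \cite{Zung}, we recover $E_e$ from the circle action it generates, so the normalising map does not have to be canonical.

\begin{lemma}\label{Le:domain}
For small $\varepsilon$ the function $E_e$ extends holomorphically to the polydisc $|(x,y,z)|\le\varepsilon^5$, and $|E_e|\le1$ there.
\end{lemma}

\begin{proof}
A linear map which is $O(\varepsilon^{-1/2})$ together with its inverse diagonalises the linear part of the field. After a further dilation by $\varepsilon^4$ the equations become
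$$
\dot\xi=(\varepsilon S_1+i\omega S_2)\xi+G(\xi),\qquad S_1=\mathop{\rm diag}(1,-1,0,0),\quad S_2=\mathop{\rm diag}(0,0,1,-1),
$$
where the nonlinear part $G$ is $O(\varepsilon^{5/2})$ for $|\xi|\le3$. Let $\|\cdot\|$ be the sum of the moduli of all Taylor coefficients. Then $\|G(\xi+u)\|\le\varepsilon^2$ whenever $\|u\|\le1$.

Moser's coordinates give a germ $\phi(\xi)=\xi+u(\xi)$, $u=O(|\xi|^2)$, which maps a field $(\varepsilon+\alpha_1)S_1\xi+(i\omega+\alpha_2)S_2\xi$ to ours. Here $\alpha_1,\alpha_2$ are series in $\xi_1\xi_2$ and $\xi_3\xi_4$ without constant terms. The Hamiltonian field of $E_e$ is $\phi_*(iS_2\xi)$.

Let $L_ju=Du\,S_j\xi-S_ju$. Every vector monomial is an eigenvector of $L_1,L_2$ with integer eigenvalues $k_1,k_2$. Call it resonant if $k_1=k_2=0$. The resonant part $\psi$ of $\phi$ commutes with the flows of $S_1$ and $S_2$. So $\phi\circ\psi^{-1}$ has all the properties of $\phi$ listed above, and its resonant part is the identity. We may therefore assume that $u$ has no resonant terms. The conjugacy equation is
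$$
(\varepsilon L_1+i\omega L_2)u+\sum_j\alpha_jS_j\xi=G(\xi+u)-\sum_j\alpha_j(L_j+S_j)u .
$$
Let $M_n$ be the norm of the terms of degree at most $n$ on the left, so $M_1=0$. The first summand there is non-resonant and the second one is resonant. Moreover, $|\varepsilon k_1+i\omega k_2|\ge\varepsilon\max(|k_1|,|k_2|)$. Hence, if $u$ is truncated at degree $n$ and $\alpha_j$ at degree $n-1$,
$$
\|u\|\le M_n/\varepsilon,\qquad\|L_ju\|\le M_n/\varepsilon,\qquad\|\alpha_1\|+\|\alpha_2\|\le M_n/2 .
$$
These truncations determine the right-hand side up to degree $n+1$. Thus $M_n\le2\varepsilon^2$ implies $M_{n+1}\le\varepsilon^2+M_n^2/\varepsilon\le2\varepsilon^2$, and by induction $\|u\|\le2\varepsilon$. It follows that $\phi^{-1}$ and $\phi_*(iS_2\xi)$ are holomorphic and bounded for $|\xi|\le\frac12$. This set contains the polydisc of the lemma. So $dE_e$ is holomorphic and bounded on that polydisc, and we integrate it.
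\end{proof}

\begin{lemma}\label{Le:energy}
$E_e^1=\frac12e^{-2\pi\omega/\varepsilon}|B(\nu)|^2+O(\varepsilon^{-C}e^{-3\pi\gamma/\varepsilon})$.
\end{lemma}

\begin{proof}
We work on the half-line $s=s_*+l$, $l\ge0$. Let $l_1=5\varepsilon^{-1}\log\varepsilon^{-1}$ and $s_1=s_*+l_1$. Write $\kappa$ for any quantity of the form $\varepsilon^{-C}e^{-\pi\gamma/\varepsilon}$. On this half-line $e^{\Lambda l}$ is an isometry, and $|\partial_UF|\le C\varepsilon$ by (\ref{Eq:F}) and (\ref{Eq:line}). By (\ref{Eq:diff}) and Gronwall's inequality, $U^-$ extends up to $s_1$ with $|U^+-U^-|\le\kappa$. The solution $\eta_*$ extends with it and is bounded by (\ref{Eq:norm1}). So (\ref{Eq:dTheta}) gives
\begin{equation}\label{Eq:transport}
(\Delta\wedge\eta_*)(s_1)=e^{-\pi\omega/\varepsilon}B+O(\kappa^2).
\end{equation}

For $l\ge l_1$ we have $|q|\le\varepsilon^7$. By Lemma~\ref{Le:domain}, the function $E_e(\Psi(s,q^2w))$ is then holomorphic and bounded by 1 for $|w_1|,|w_2|\le r$. Along the unstable separatrix $x$ is the largest coordinate, and $x'/x=-2\zeta+O(q)<0$ for $l\ge1/\varepsilon$. So $s_1$ belongs to the first return to the polydisc, and $E_e^1=E_e(\Psi(s_1,z^-(s_1)))$.

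The function $E_e\circ\Psi$ is an integral of the equation for $z$, and it vanishes with its differential on $z^+(s)$. Its quadratic part $Q_s(u)$ at $z^+(s)$ is therefore an integral of the variational equation along $z^+$. For real $u$ a second integral is $N_{m^+(s)}(u)$, where
$$
N_m(u)=\frac{|u\wedge(v+m\bar v)|^2}{2(1-|m|^2)} .
$$
Indeed, it equals $|u\wedge\eta^+|^2/|\eta^+\wedge\bar\eta^+|$ for a solution $\eta^+$ proportional to $v+m^+\bar v$.

Both quadratic forms tend to $\frac12u\cdot u$ as $l\to\infty$. For the second one this holds because $m^+\to0$. For the first one it holds because the quadratic part of $E_e$ at $\bm p_\mu$ is $\frac12z\cdot z$, while $\partial_zx=q^{-1}\partial_wg$ and $\partial_zy=-2\zeta\partial_zx$ are bounded. Solutions of the variational equation are bounded as $l\to\infty$, since $A$ is integrable. Consequently $Q_s=N_{m^+(s)}$. Taylor's formula at $s=s_1$ and (\ref{Eq:norm1}) now give
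$$
E_e^1=N_{m^+}(\Delta)+O(\kappa^3)=N_{m^-}(\Delta)+O(\kappa^3)=\tfrac12|\Delta\wedge\eta_*|^2+O(\kappa^3),
$$
and it remains to use (\ref{Eq:transport}).
\end{proof}

\section{Derivation of the asymptotic formula\label{Se:asymp}}

By (\ref{Eq:Theta}), $B$ is well approximated by smooth functions of $\nu$. An elementary interpolation argument turns this into an expansion.

\begin{lemma}\label{Le:taylor}
Let $h(\sigma,\nu)$ be defined for $\sigma\ge\sigma_0$, $0\le\nu\le\pi^2/\sigma^2$, and be smooth in $\nu$. Suppose that for some $\alpha,\beta>0$ and some function $h_*$
$$
|h(\sigma,\nu)-h_*(\nu)|\le Ce^{-\alpha\sigma}\quad(\nu>0),\qquad|\partial_\nu^nh|\le C_ne^{\beta\sigma}.
$$
Then $h_*$ has an asymptotic expansion $\sum c_n\nu^n$ as $\nu\to+0$. The Taylor coefficients of $h$ at $\nu=0$ satisfy $h_n(\sigma)=c_n+O(e^{-\tilde\alpha\sigma})$ for every $\tilde\alpha\in(0,\alpha)$.
\end{lemma}

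\begin{proof}
For every $N$, Taylor's formula gives
\begin{equation}\label{Eq:taylor}
\Bigl|h_*(\nu)-\sum_{n<N}h_n(\sigma)\nu^n\Bigr|\le C_N\bigl(e^{-\alpha\sigma}+\nu^Ne^{\beta\sigma}\bigr).
\end{equation}
Let $\sigma$ be large, $\sigma\le\tilde\sigma\le\sigma+1$ and $\nu_1=e^{-(\alpha+\beta)\sigma/N}$. The polynomials in (\ref{Eq:taylor}) for $\sigma$ and for $\tilde\sigma$ differ by $O(e^{-\alpha\sigma})$ on $(0,\nu_1]$. Rescale this interval to $(0,1]$. All norms on polynomials of degree less than $N$ are equivalent, so $h_n(\sigma)-h_n(\tilde\sigma)=O(e^{-\alpha\sigma}\nu_1^{-n})$. For a given $n$ this is $O(e^{-\tilde\alpha\sigma})$ if $N$ is large enough. Summing over unit steps in $\sigma$, we obtain the limit $c_n$ and the stated rate.

Given $M$, put $\sigma=(M/\tilde\alpha)\log\nu^{-1}$ and $N\ge M(1+\beta/\tilde\alpha)$ in (\ref{Eq:taylor}). Then $h_*(\nu)=\sum_{n<M}c_n\nu^n+O(\nu^M)$.
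\end{proof}

Apply the lemma to $h=\Theta(-i\sigma,\nu)$ and $h_*=B$. It shows that $B$ has an asymptotic expansion $\hat B\in\mathbb C[[\nu]]$. Since $3\gamma-2\omega\ge\omega_0/5$, Lemma~\ref{Le:energy} gives the asymptotic expansion
\begin{equation}\label{Eq:expansion}
e^{2\pi\omega/\varepsilon}E_e^1\sim\tfrac12\hat B\,\overline{\hat B}=:\sum_{n\ge0}a_n\nu^n ,
\end{equation}
where the bar conjugates the coefficients. It remains to prove (\ref{Eq:an}) and $a_1=0$.

\section{Stokes constants\label{Se:stokes}}

\subsection{Definition}

Let $D^-=\{|\arg\tau|>\pi/4\}$ and $D^+=-D^-$. Denote by $\mathcal A^\pm$ the ring of formal series $u=\sum_{n\ge0}\nu^nu_n(\tau)$ such that, in every closed subsector of $D^\pm$, each $u_n$ is holomorphic for large $|\tau|$ and has an asymptotic expansion $\sum_{j\le j_n}c_{nj}\tau^j$. We write $\hat u$ for the series of these expansions. The following operations preserve $\mathcal A^\pm$: differentiation; division by $u$ if $\hat u_0\ne0$; substitution of $u$ into a germ holomorphic at $\lim u_0$; a change of variable $\tau=T(s)$ with $T\in\mathcal A^\pm$, $T_0=s+O(1)$, and its inverse.

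An {\em inner triple} consists of vector series $\bm X^\pm\in\mathcal A^\pm$ and $\bm\eta=e^{i\omega_0\tau}\bm Y$, $\bm Y\in\mathcal A^-$, with the following properties.
\begin{itemize}
\item[(i)] The series $\bm X^\pm$ solve (\ref{Eq:ham}) with $\mu=\mu(\nu)$ and time $\tau$, and $H_\mu(\bm X^\pm)=H_\mu(\bm p_\mu)$. The series $\bm\eta$ solves the variational equation of (\ref{Eq:ham}) along $\bm X^-$.
\item[(ii)] The expansions $\hat{\bm X}^+$ and $\hat{\bm X}^-$ coincide and are real. The components of $\bm X_0^\pm$ satisfy $x_1\sim-\frac6b\tau^{-2}$, $y_1\sim\frac{12}b\tau^{-3}$ and $x_2,y_2=O(\tau^{-5})$.
\item[(iii)] $\Omega(\hat{\bm Y},\overline{\hat{\bm Y}})=-2i$.
\end{itemize}
The Stokes constants of the triple are
\begin{equation}\label{Eq:bn}
b_n=\lim_{\Im\tau\to-\infty}\ \sum_{k=0}^n\Omega\bigl(\bm X_k^+(\tau)-\bm X_k^-(\tau),\,\bm\eta_{n-k}(\tau)\bigr),
\end{equation}
where $\Re\tau$ stays bounded. Only $H_0$ enters the definition of $b_0$.

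This is the definition of \cite{GL}, except that there the expansions are prescribed. They are obtained by re-expanding at the pole the separatrix of the formal normal form and a solution $(0,0,1,i)e^{i\vartheta}$, with a real series $\vartheta$, of its variational equation. Those series satisfy (i)--(iii), because the formal separatrix has the energy of the equilibrium and the normalising transformation is real and canonical. We treat all triples at once, so we do not need to compute them.

\subsection{Relation to the splitting}

\begin{lemma}\label{Le:stokes}
Inner triples exist. For each of them the limits\/ {\rm(\ref{Eq:bn})} exist, and $\sum b_n\nu^n=e^{i\varphi}\hat B$ with some $\varphi\in\mathbb R[[\nu]]$. The same is true when all series are taken modulo $\nu^2$.
\end{lemma}

\begin{proof}
In this proof the functions of Sections~\ref{Se:sep} and~\ref{Se:var} are replaced by their Taylor series at $\nu=0$. We show that the inner triples are these series, written in the original time. Every step is also valid modulo $\nu^2$.

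\smallskip
{\em Step 1. The series $U^\pm$ belong to $\mathcal A^\pm$ and have the same expansion.}
Give $\zeta$ the weight 1 and $\nu$ the weight 2. The equation $\Lambda V=-q\,\partial_\zeta V-F(\zeta,\nu,V)$ determines, weight by weight, a unique series $V\in\mathbb C[[\zeta,\nu]]^3$ without constant term (cf.\ \cite{Kli}). The corresponding series $w$ is real. Let $V^N$ consist of the terms of weight less than $N$, and let $u=U^\pm-V^N(\zeta(s,\nu),\nu)$. After the substitution (\ref{Eq:zeta}), the coefficient of $\nu^n$ in a monomial of weight $j$ is a multiple of $s^{2n-j}$. Together with (\ref{Eq:smooth}) this gives
$$
u'=(\Lambda+M)u+h,\qquad M_0=O(|s|^{-1}),\quad M_n=O(|s|^{3n}),\quad h_n=O(|s|^{2n-N}).
$$
Suppose that $u_j=O(|s|^{3j-N})$ for $j<n$. Then $(\Lambda+M_0)u_n=u_n'+O(|s|^{3n-N})$. By Cauchy's inequality, a bound $u_n=O(|s|^k)$ in all closed subsectors implies $u_n'=O(|s|^{k-1})$ in all of them. Starting from $k=3n$ and repeating this $N$ times, we get $u_n=O(|s|^{3n-N})$. As $N$ is arbitrary, $\hat U^\pm=V(\zeta(s,\nu),\nu)$.

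\smallskip
{\em Step 2. Existence.}
Both $\rho^{-1}-1$ and $\chi'$ are products of $q$ and a holomorphic function of $(\zeta,\nu,U)$. Since $q\,ds=-d\zeta$, their expansions are derivatives of power series in $(\zeta,\nu)$, and so contain no term $s^{-1}$. Hence $\eta\in e^{i\omega_0s}\mathcal A^-$, and $\rho^{-1}$ evaluated on $w^\pm$ has primitives $T^\pm\in\mathcal A^\pm$ with a common real expansion. Take any such primitives and any $\varphi\in\mathbb R[[\nu]]$, and define
\begin{equation}\label{Eq:triple}
\bm X^\pm(T^\pm(s))=\Psi(s,z^\pm(s)),\qquad
\bm\eta(T^-(s))=e^{i\varphi}\bigl(\partial_z\Psi\,\eta-\theta\,\mathrm J\nabla H\bigr).
\end{equation}
Here $\theta$ is the primitive of $\partial_z(\rho^{-1})\,\eta$ which lies in $e^{i\omega_0s}\mathcal A^-$. It is obtained by integrating from infinity along the ray $s+e^{5\pi i/6}\mathbb R_+$, and its expansion follows by integration by parts.

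On the energy level, (\ref{Eq:ham}) is equivalent to the equation for $z$ together with $d\tau/ds=\rho^{-1}$. The pair $(\eta,\theta)$ solves the linearisation of this system, and the second formula in (\ref{Eq:triple}) is the corresponding variation at fixed $\tau$. This proves (i). Property (ii) follows from Step~1 and (\ref{Eq:blow}), and (iii) follows from (\ref{Eq:form}) and (\ref{Eq:norm0}).

\smallskip
{\em Step 3. Every inner triple has the form\/ {\rm(\ref{Eq:triple})}.}
Write a given $\bm X^\pm$ in the coordinates of Lemma~\ref{Le:prep} and put $\zeta=-y/(2x)$. By (ii), $\zeta_0=\tau^{-1}+O(\tau^{-2})$. The inverse of (\ref{Eq:zeta}),
$$
s=\sum_{j\ge0}\frac{(\nu/4)^j}{(2j+1)\,\zeta^{2j+1}},
$$
defines changes of variable $\tau=T^\pm(s)$ with a common real expansion. By (ii) again, the coefficients of $\nu^0$ in $\tilde w=z/q^2$ and in $x/q$ tend to $0$ and to $-6/b$. The energy condition then forces $x/q=g(\zeta,\nu,\tilde w)$. So $\tilde w$ solves (\ref{Eq:w}), and $(T^\pm)'=\rho^{-1}$.

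If $\tilde w\ne w^\pm$, the first non-zero coefficient $u$ of the difference has polynomial growth and solves $u'=(\omega_0J+O(|s|^{-1}))u$. Apply Lemma~\ref{Le:dich} to longer and longer segments of a distant vertical line in $D^\pm$. It gives $u=0$, a contradiction.

A constant which belongs to $e^{i\omega_0s}\mathcal A^-$ or to $e^{2i\omega_0s}\mathcal A^-$ is zero, as one sees by letting $s\to+i\infty$. The first such constant is $dH(\bm\eta)$. Thus $\bm\eta$ is tangent to the level, and $\bm\eta=\partial_z\Psi\,\tilde\eta-\tilde\theta\,\mathrm J\nabla H$, where $\tilde\eta,\tilde\theta\in e^{i\omega_0s}\mathcal A^-$ solve the same equations as $\eta,\theta$. The second constant is $\tilde\eta\wedge\eta$. So $\tilde\eta$ is a multiple of $\eta$, with a factor independent of $s$. By (iii), (\ref{Eq:form}) and (\ref{Eq:norm0}) this factor is $e^{i\varphi}$ with $\varphi$ real. The third constant is $\tilde\theta-e^{i\varphi}\theta$.

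\smallskip
{\em Step 4. The limits.}
Write $O_\alpha$ for a series whose coefficients are $O(e^{-\tilde\alpha\sigma})$ as $\sigma\to\infty$, for every $\tilde\alpha<\alpha$ and in every strip $|\Re s|\le L$. We apply Lemma~\ref{Le:taylor} on vertical lines, uniformly in $\Re s$. By (\ref{Eq:smooth}), (\ref{Eq:diff}) and (\ref{Eq:Theta}) it gives
$$
w^+-w^-=O_\gamma,\qquad\Theta=\hat B+O_{\omega_0/2}.
$$
The difference $T^+-T^-$ has zero expansion and its derivative is $O_\gamma$, so it is $O_\gamma$ itself. At $\tau=T^-(s)$, Taylor's formula and (\ref{Eq:triple}) give
$$
\bm X^+(\tau)-\bm X^-(\tau)=\partial_z\Psi\,\Delta-(T^+-T^-)\,\mathrm J\nabla H+O_{2\gamma}.
$$
By (\ref{Eq:form}), $\Omega(\bm X^+-\bm X^-,\bm\eta)=e^{i\varphi}\Theta+O_{2\gamma-\omega_0}=e^{i\varphi}\hat B+O_{\omega_0/2}$. By Cauchy's inequalities the last estimate survives the change from $s$ back to $\tau$.
\end{proof}

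Step 3 also applies to formal expansions in place of functions. Indeed, a non-zero Laurent series in $s^{-1}$ cannot satisfy $u'=Mu$ if $M$ has an invertible limit at infinity. So any formal series with the properties (i)--(iii) are the expansions of exactly one inner triple. In particular, the solutions used in \cite{GL} exist, and Lemma~\ref{Le:stokes} applies to their Stokes constants.

\begin{proof}[End of the proof of Theorem~\ref{Th:main}]
Lemma~\ref{Le:stokes} and (\ref{Eq:expansion}) give (\ref{Eq:an}). By Lemma~\ref{Le:prep}, neither (\ref{Eq:ham}) nor $H_\mu(\bm p_\mu)$ contains a term linear in $\nu$. Therefore $(\bm X_0^+,\bm X_0^-,\bm\eta_0)$ is itself an inner triple modulo $\nu^2$. For this triple Lemma~\ref{Le:stokes} gives $\hat B\,\overline{\hat B}=|b_0|^2$ modulo $\nu^2$, that is, $a_1=0$.
\end{proof}

\section{Comparison with earlier methods}

The scheme of \cite{GL} uses the normal form to all orders, a formal separatrix, four formal solutions of the variational equation, and a re-expansion at the pole. To complete it, one has to solve two hierarchies of inner equations and to bound the remainders of outer and inner approximations on overlapping domains. Here Lemma~\ref{Le:red} removes the slow directions, and Lemma~\ref{Le:sep} replaces the remaining constructions. The inner solutions appear afterwards as Taylor coefficients. They are needed only to identify the constants in (\ref{Eq:expansion}).

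For the zero-Hopf problem, the proof in \cite{Kri} constructs the invariant manifolds of the limit system by Borel--Laplace summation. It carries the perturbed manifolds to them through a second blow-up chart, using normal forms built from two kinds of formal series, and then diagonalises the equation for the difference by Fenichel theory. In the present proof the limit system is the case $\nu=0$ of the same contraction, and the rough bound (\ref{Eq:diff}) is all that is required of the difference.

\end{document}
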